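# Maximum-A-Posteriori Estimates in Nonlinear Inverse Problems: When Are They Proper Bayes Estimators?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger and Lucka showed that in linear inverse problems with Gaussian noise and a log-concave prior with Lipschitz energy, the maximum-a-posteriori (MAP) estimate minimizes a Bayes cost that does not depend on the data. They left nonlinear problems open. We determine how far their theorem extends. For an analytic forward map whose range is not a plane curve, a locally Lipschitz cost exists for all such priors if and only if the range has interior points in its affine hull. A cost then exists for non-log-concave priors as well. If the range has codimension at least two in its affine hull, some log-concave prior admits no cost of any regularity. Smooth priors allow more. For a generic forward map with $n$ unknowns and $m$ measurements, every smooth prior admits a locally Lipschitz cost if $m\le 2n$, and none does if $m>2n$. For $\ell_1$-type priors the bound becomes $m\le n+s$, where $s\geq 1$ counts the degrees of freedom of the estimate.

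## 1 Introduction

In nonlinear Bayesian inversion the MAP estimate is often the only affordable summary of the posterior, so it matters whether it is optimal for some decision problem. We study this question for the model
$$f=G(u)+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,I),\tag{1}$$
with a smooth forward map $G:\mathbb R^n\to\mathbb R^m$. Other noise covariances reduce to (1) by whitening. The prior density is proportional to $e^{-J}$, where the energy $J:\mathbb R^n\to[0,\infty)$ is locally Lipschitz, tends to infinity at infinity, and makes $e^{-J}$ integrable. The posterior and the set of MAP estimates are
$$p(u|f)\propto e^{-\Phi_f(u)},\qquad \Phi_f(u)=\tfrac12|f-G(u)|^2+J(u),\qquad \mathcal M(f)=\operatorname{argmin}\Phi_f .\tag{2}$$
We call the prior *Lipschitz log-concave* if $J$ is convex and globally Lipschitz.

### 1.1 Linear vs. Nonlinear Forward Maps

For $G(u)=Ku$ and a Lipschitz log-concave prior, Burger and Lucka [1, Theorem 1] proved that the MAP estimate minimizes, over $a\in\mathbb R^n$, the posterior expectation of
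$$\Psi_{\rm Brg}(u,a)=|K(a-u)|^2+2D_J(a,u).\tag{3}$$
Here $D_J(a,u)=J(a)-J(u)-\langle\nabla J(u),a-u\rangle$ is the Bregman distance. In Theorem 1 we identify the analytic maps to which this result extends. Existence of a cost requires only that the range of $G$ be flat, whereas convexity of the cost requires $G$ itself to be affine, unless the range lies in a line.

### 1.2 Smooth Priors and Sparsity Priors

A curved range need not exclude every prior. We examine the *$\ell_1$-type* energies
$$J(u)=J_0(u)+\sum_i|\langle w_i,u\rangle-\beta_i|,\tag{4}$$
where $J_0$ is smooth but not necessarily convex, and the sum is finite or empty. They include Gaussian, $\ell_1$ and anisotropic total variation priors.

The sets on which all signs of $\langle w_i,u\rangle-\beta_i$ are constant are relatively open polyhedra, called *faces*. Let $L_a$ be the direction space of the face containing $a$, and let $s(a)=\dim L_a$. For smooth priors $s(a)=n$. For the $\ell_1$ prior, $s(a)$ is the number of non-zero entries of $a$. Theorem 2 shows that for generic $G$ the decisive inequality is $m\le n+s(a)$.

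Section 2 fixes the decision problem and reviews earlier work. Section 3 contains the results and their proofs, and Section 4 discusses their limits.

## 2 MAP Estimates vs. Bayes Estimators

### 2.1 Bayes Cost Formalism

**Definition 1.** A *cost* is a Borel function $\Psi:\mathbb R^n\times\mathbb R^n\to[0,\infty)$ for which
$$R(f,a):=\int\Psi(u,a)\,e^{-\Phi_f(u)}\,du$$
is finite for all $f$ and $a$. It *represents the MAP estimate* on a non-empty open set $B\subset\mathbb R^m$ if
$$\operatorname{argmin}_a R(f,a)=\mathcal M(f)\tag{5}$$
for almost every $f\in B$. If no set is named, $B=\mathbb R^m$.

The left side of (5) is the set of Bayes estimates. We require equality because mere inclusion would hold for $\Psi=0$. Like (3), a cost may depend on $G$ and $J$. It may not depend on $f$, since otherwise $\operatorname{dist}(a,\mathcal M(f))$ would always work.

**Definition 2.** A cost is *convex* if each $\Psi(u,\cdot)$ is convex. It is *regular* if for each compact $C\subset\mathbb R^n$ there is a function $\Lambda>0$, integrable under every posterior, such that
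$$|\Psi(u,a)-\Psi(u,b)|\le\Lambda(u)\,|a-b|\qquad(a,b\in C).$$

Convex costs are regular. Indeed, the Lipschitz constant on $C$ of a non-negative convex function is bounded by a fixed multiple of the sum of its values at the vertices of a larger cube.

### 2.2 Known Results

- Helin and Burger [2] carried (3) over to infinite-dimensional linear problems. Darbon and Langlois [3] removed the global Lipschitz assumption in Gaussian denoising.
- Burger, Dong and Sciacchitano [4] and Pereyra [5] treated more general log-concave posteriors, using the Bregman distance of the posterior energy. These are the closest results for (1). For non-affine $G$, however, this distance depends on $f$, and $\Phi_f$ is non-convex for some $f$.
- The classical description of the MAP estimate as a limit of Bayes estimates for 0–1 costs needs additional hypotheses [6].
- No single cost yields the mode of all unimodal densities [7, 8]. This does not decide our question, in which the cost may be adapted to one $m$-parameter family of posteriors.

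We borrow several ideas. The flat case uses the integration by parts of [1], with a weight as in generalized score matching [9]. The costs for curved ranges use balayage in the convex order [10]. Reading restrictions on a cost from its first-order condition is known as Osband's principle [11]. Lemma 1 and condition (14) below are real versions of Terracini-type criteria for identifiability [12, 13], and Lemma 2 is a variant of the fundamental theorem of affine geometry.

## 3 A Characterization for Nonlinear Forward Maps

Let $r$ be the maximal rank of $G'$, and let $d\geq r$ be the dimension of the affine hull of $G(\mathbb R^n)$. We call $G$ *flat* if $d=r$. By Sard's theorem, this means that the range has interior points in its affine hull.

For $h$ integrable under every posterior, let $\mu_h$ be the image of the signed measure $he^{-\Phi_0}du$ under $G$. Then
$$[h]_f:=\int h\,e^{-\Phi_f}du=e^{-|f|^2/2}\int e^{\langle f,y\rangle}d\mu_h(y).\tag{6}$$
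Thus $[h]_f$ is an entire function of $f$, and it determines $\mu_h$.

If $\Psi$ is regular, then $R$ is continuous. Moreover, on any affine subspace, Rademacher's theorem, Fubini's theorem and dominated convergence show that for almost every $a$ in the subspace,
$$\partial_vR(f,a)=[\partial_v\Psi(\cdot,a)]_f\quad\text{for all $f$ and all $v$ parallel to the subspace.}\tag{7}$$
Derivatives of $R$ and $\Psi$ always refer to $a$.

The first lemma gives conditions under which $[h]_f$ is determined by its values on a lower-dimensional set of data.

**Lemma 1.** *Let $\Xi(\theta):\mathbb R^s\to\mathbb R^m$ be linear maps depending smoothly on $\theta$ in an open subset of a Euclidean space. Let a bar denote a fixed selection of $r+s+1$ components. Assume that*
$$(u,\theta,x)\mapsto\bar G(u)+\bar\Xi(\theta)x$$
*is a submersion whenever $x\ne0$ and $(u,\theta)$ lies in an open set $W$ of full measure. Then for almost every $\theta$, the space $E=\operatorname{ran}\Xi(\theta)$ has the following property: whenever $[h]_f$ vanishes on a non-empty relatively open subset of a translate $f_0+E^\perp$, it vanishes for all $f$.*

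*Proof.* We use parametric transversality [14]: if $0$ is a regular value of a smooth map $\Theta(p,z)$, then it is a regular value of $\Theta(p,\cdot)$ for almost every $p$. Take $p=(u,\theta)\in W$, $z=(u',x)$ with $x\neq0$, and
$$\Theta=\bar G(u)+\bar\Xi(\theta)x-\bar G(u').$$
The derivative in $z$ has rank at most $r+s$, so for almost every $p$ there is no zero. Hence, for almost every $\theta$, there is a $\sigma$-compact set $U$ of full measure such that the orthogonal projection onto $E^\perp$ is injective on $G(U)$.

By (6) and uniqueness of Laplace transforms, the hypothesis on $h$ says that this projection maps $e^{\langle f_0,y\rangle}\mu_h$ to zero. Since $\mu_h$ is concentrated on the $\sigma$-compact set $G(U)$, we get $\mu_h=0$. ∎

**Lemma 2.** *Let $H$ be a real-analytic map on $\mathbb R^n$ such that $H'(u)v$ and $H''(u)(v,v)$ are linearly dependent for all $u,v$. Then $H$ is affine or its range lies in a line.*

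*Proof.* Suppose the maximal rank is one. Near a point of rank one, the range is a regular curve $t\mapsto H(u+tv)$ of zero curvature. By analyticity the whole range lies in a line.

Otherwise we may work on the non-empty open set where the rank is at least two. Let $l_j(v)$ and $q_j(v)$ be the components of $H'(u)v$ and $H''(u)(v,v)$, numbered so that $l_1,l_2$ are independent. From $l_1q_j=l_jq_1$ we see that $l_1$ divides $q_1$. Hence there is a linear form $\alpha=\alpha_u$, smooth in $u$, with
$$\partial_v\partial_wH=\alpha(v)\,\partial_wH+\alpha(w)\,\partial_vH .$$
Let $\partial_vH\neq0$, and choose $w$ so that $\partial_vH,\partial_wH$ are independent. Comparing the coefficients of $\partial_wH$ in $\partial_w(\partial_v^2H)=\partial_v(\partial_v\partial_wH)$ gives $\partial_v\alpha(v)=\alpha(v)^2$. Solving this equation and $\partial_v^2H=2\alpha(v)\partial_vH$ along a line yields
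$$(1-t\alpha_u(v))^2H'(u+tv)v=H'(u)v$$
for small $t$, and by analyticity for all $t$. This forces $\alpha_u(v)=0$. So $H''$ vanishes on an open set, and hence everywhere. ∎

The next lemma produces a jump of the MAP estimate between two fixed points.

**Lemma 3.** *Let $g(t)=G(a+tv)$, with $g'(0)$ and $g''(0)$ independent. For small $\delta>0$, put $b=a+\delta v$ and let $N$ be the hyperplane of points equidistant from $G(a)$ and $G(b)$. There is a Lipschitz log-concave prior such that:*

1. *in some ball centered on $N$, $\mathcal M(f)=\{a\}$ on one side of $N$ and $\mathcal M(f)=\{b\}$ on the other;*
2. *on some non-empty open set of data, $\mathcal M(f)$ is a single interior point of the segment $[a,b]$.*

*Proof.* Put $e_f(t)=\frac12|f-g(t)|^2$, and choose $\nu\perp g'(0)$ with $\langle\nu,g''(0)\rangle>|g'(0)|^2$. There are balls $B_0$ around $g(0)+\nu$ and $B_1$ around $g(0)$ such that, for all small $t$, $e_f''(t)<0$ for $f\in B_0$ and $e_f''(t)>0$ for $f\in B_1$. As $\delta\to0$, the hyperplane $N$ tends to $g(0)+g'(0)^\perp$. So for small $\delta$ it meets $B_0$, and $g(\delta/2)\in B_1$.

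Take $J=\lambda\operatorname{dist}(\cdot,[a,b])$. Let $\lambda$ exceed both the supremum and the Lipschitz constant of $\frac12|f-G|^2$ on the unit neighborhood of $[a,b]$, for all $f\in B_0\cup B_1$. Then $\mathcal M(f)\subset[a,b]$ for these $f$. Strict concavity of $e_f$ gives the first claim. Strict convexity gives the second, for $f$ near $g(\delta/2)$. ∎

### 3.1 Forward Maps That Admit All Log-concave Priors

**Theorem 1.** *Let $G$ be real-analytic and non-constant.*

**(a)** *If $d=r$, then for every prior there is a regular cost satisfying (5) for all $f$. Here smoothness of $G$ suffices.*

**(b)** *If $d\ge r+2$, there is a Lipschitz log-concave prior for which no cost represents the MAP estimate.*

**(c)** *If $d=r+1\ge3$, there is a Lipschitz log-concave prior for which no regular cost represents the MAP estimate.*

**(d)** *If $d\geq2$, then every Lipschitz log-concave prior admits a convex cost representing the MAP estimate if and only if $G$ is affine.*

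*In particular, if $(r,d)\ne(1,2)$, then all Lipschitz log-concave priors admit a regular representing cost if and only if $G$ is flat.*

*Proof of (a).* Write $\gamma(y)=e^{-|y|^2/2}$. Given a closed ball $Y\subset\mathbb R^m$ and a smooth function $\chi\not\equiv0$ supported in $Y$, define
$$\sigma_a(y)=\tfrac12\big|\chi(y)(G(a)-y)+2\nabla\chi(y)\big|^2+\chi(y)^2J(a)\ \ge0 .$$
The mixed term in the square is $\langle\nabla(\chi^2),G(a)-y\rangle$. Integration by parts against $\gamma(f-y)$ replaces it by $\chi^2\big(m-\langle G(a)-y,f-y\rangle\big)$. Completing the square gives
$$\int\sigma_a(y)\gamma(f-y)\,dy=\omega(f)\,\Phi_f(a)+c(f),\qquad \omega(f)=\int\chi(y)^2\gamma(f-y)\,dy>0,\tag{8}$$
with $c(f)$ independent of $a$. This identity holds for every $G$.

Now let $G$ be flat. Projecting $f$ onto the affine hull of the range changes $\Phi_f$ by a constant, so we may assume $m=d=r$. Then $G$ is a submersion near some point. Hence there are a ball $Y$ and a smooth, compactly supported $w\ge0$ such that the image of $w\,du$ under $G$ agrees with Lebesgue measure on $Y$. The cost
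$$\Psi(u,a)=e^{J(u)}w(u)\,\sigma_a(G(u))\tag{9}$$
is regular, and $R(f,a)$ equals (8). ∎

*Proof of (b).* Fix $u_0$ with $\operatorname{rank}G'(u_0)=r$. Let $H$ be $G$ followed by the projection onto $(\operatorname{ran}G'(u_0))^\perp$. The affine hull of its range has dimension $d-r\ge2$, and $H'(u_0)=0$, so $H$ is not affine. By Lemma 2 there is a curve $g(t)=G(a+tv)$ with
$$\operatorname{rank}\,[G'(u_0),\,g'(0),\,g''(0)]=r+2 .$$
Put $\xi(\delta)=g(\delta)-g(0)$. As $\delta\to0$, we have $\xi/\delta\to g'(0)$ and $2(\xi'-\xi/\delta)/\delta\to g''(0)$. So some minor of order $r+2$ of $[G'(u),\xi(\delta),\xi'(\delta)]$ is not identically zero. By analyticity it is non-zero almost everywhere. Lemma 1 therefore applies with $s=1$ and $\Xi(\delta)x=x\xi(\delta)$.

Choose a small $\delta>0$ for which the conclusion of Lemma 1 holds, and take the prior of Lemma 3. For a representing cost,
$$R(f,a)-R(f,b)=[\Psi(\cdot,a)-\Psi(\cdot,b)]_f$$
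is negative almost everywhere in one half of the ball and positive almost everywhere in the other. It thus vanishes on an open part of $N$, which is a translate of $\xi(\delta)^\perp$. By Lemma 1 it vanishes identically, a contradiction. ∎

For a hypersurface this argument fails, because a line may meet the range several times. We use a prior with kinks in a dense set of directions instead.

*Proof of (c).* Fix $u_0$ with $\operatorname{rank}G'(u_0)=r$. Since $G$ is not flat, $G'(a)v\notin\operatorname{ran}G'(u_0)$ for some $a,v$. Points of rank $r\geq2$ are dense, so we may take $a$ to be one of them. After an affine change of $u$, we have $a=0$ and $v=e_1$, and $\partial_1G(0),\partial_2G(0)$ are independent. By analyticity, for each small $t$,
$$\operatorname{rank}\,[G'(u),\,\partial_1G(te_1)]=r+1\quad\text{for almost every }u.\tag{10}$$

*Step 1: the prior.* Let $\Pi=\mathbb R^2\times\{0\}$. Let $(w_i,\beta_i)_{i\ge1}$ be dense in $\{w\in\Pi:|w|=1\}\times[-1,1]$, with $(w_1,\beta_1)=(e_2,0)$. For $\eta>0$, set
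$$J(u)=\sqrt{1+|u|^2}+\operatorname{dist}(u,\Pi)+\eta\sum_{i\ge1}2^{-i}|\langle w_i,u\rangle-\beta_i| .$$
This energy is convex and Lipschitz. Choose $\rho\in(0,1)$ so that, for $|u|\le\rho$ and $|f-G(0)|\le\rho$, the function $\frac12|f-G(u)|^2+\sqrt{1+|u|^2}$ has Hessian at least $\frac12I$ and gradient of norm at most $\frac12$.

Let $B$ be the open ball of radius $\delta\le\rho$ around $G(0)$. For all small $\delta,\eta$, for $f\in B$ and for $|u|\geq\rho$,
$$\Phi_f(u)-\Phi_f(0)\ge\sqrt{1+|u|^2}-1-\eta|u|-\delta^2/2>0 .$$
By strong convexity on $\{|u|\le\rho\}$, we get $\mathcal M(f)=\{T(f)\}$ with $T$ Lipschitz on $B$. The gradient bound and the distance term give $T(f)\in\Pi$.

From now on, all functions of $a$ are restricted to $\Pi$. For $|a|<\rho$ and $f\in B$,
$$T(f)=a\iff p(f,a):=\big(\langle f-G(a),\partial_iG(a)\rangle\big)_{i=1,2}\in\partial J(a).$$
The subgradients have norm at most $|a|+\eta$. Keeping $\delta$ fixed, we can therefore shrink $\eta$ and choose a small open disc $D\subset\Pi$ around $0$ such that, for $a\in\overline D$, the affine map $p(\cdot,a)$ is onto $\mathbb R^2$ and $p(B,a)\supset\partial J(a)$.

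Suppose that a regular cost represents the MAP estimate. By continuity, $T(f)$ minimizes $R(f,\cdot)$ for every $f\in B$.

*Step 2: stationarity along segments.* Let $a(t)=a+tv$ be a compact segment in $D$. For almost every $t$, define the hyperplane
$$N_t=\{f\in\mathbb R^m:\tfrac{d}{dt}\Phi_f(a(t))=0\}.$$
We claim that, for almost every $t$, the function $Q(t,f):=\frac d{dt}R(f,a(t))$ vanishes on $N_t$.

First let the segment lie on a kink line $\langle w_i,a\rangle=\beta_i$. For almost every $t$, the set $\partial J(a(t))$ is then a non-degenerate segment orthogonal to $v$. By Step 1,
$$T^{-1}(a(t))\ \text{ has non-empty interior in }N_t .\tag{11}$$
On this set $Q(t,\cdot)$ vanishes, and by (7) it is analytic. This proves the claim for such segments.

A general segment is a limit of segments $a_j(t)$ on kink lines, with corresponding $Q_j$ and $N_t^j$. The convex functions $J(a_j(t))$ converge, so their derivatives converge almost everywhere. Hence, for fixed $z\in\mathbb R^m$, the orthogonal projections $F_j(t)$ of $z$ onto $N_t^j$ converge boundedly and almost everywhere to its projection $F(t)$ onto $N_t$.

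By (6) and (7), $Q_j$ and $Q$ are bounded and Lipschitz in $f$ on bounded sets, uniformly in $j$ and $t$. For fixed $f$, we have $Q_j(\cdot,f)\to Q(\cdot,f)$ weakly-$*$ in $L^\infty$, because their primitives converge uniformly. Approximating $F$ uniformly by simple functions, we conclude that
$$0=Q_j(t,F_j(t))\to Q(t,F(t))\quad\text{weakly-}*.$$
Letting $z$ run through a countable dense set proves the claim.

*Step 3: parallel gradients.* By Fubini's theorem, almost every $a\in D$ has the following properties: $J$ is differentiable at $a$, formula (7) holds, and for each rational $v\ne0$, the equation $\partial_v\Phi_f(a)=0$ implies $\partial_vR(f,a)=0$. The affine map $f\mapsto\nabla\Phi_f(a)$ is onto $\mathbb R^2$. So the data for which this gradient is orthogonal to some rational $v\ne0$ are dense. By continuity,
$$\partial_1R(f,a)\,\partial_2\Phi_f(a)=\partial_2R(f,a)\,\partial_1\Phi_f(a)\quad\text{for all }f.\tag{12}$$

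*Step 4: crossing a kink.* Fix a small interval $I$ around $0$. Choose $\tau_j\downarrow0$ so that Step 3 applies at $(t,\pm\tau_j)$ for almost every $t\in I$. The functions $\partial_2\Psi(u,(t,\pm\tau_j))/\Lambda(u)$ are bounded. Along a subsequence they converge weakly-$*$ in $L^\infty(\mathbb R^n\times I)$, say to $V^\pm(u,t)/\Lambda(u)$. For fixed $f$, the factors in (12) at $(t,\pm\tau_j)$ behave as follows.

- The factors $\partial_1R$ and $\partial_2R$ converge weakly-$*$ on $I$ to $\partial_1R(f,(t,0))$ and $[V^\pm(\cdot,t)]_f$.
- By convexity of $J$, the factors $\partial_1\Phi_f$ and $\partial_2\Phi_f$ converge boundedly and almost everywhere to $\partial_1\Phi_f(t,0)$ and to the one-sided derivatives $\partial_2^\pm\Phi_f(t,0)$.

The jump $\kappa(t)=\partial_2^+\Phi_f(t,0)-\partial_2^-\Phi_f(t,0)$ is independent of $f$ and at least $\eta$. Passing to the limit in (12) from both sides and subtracting gives
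$$\kappa(t)\,\partial_1R(f,(t,0))=\partial_1\Phi_f(t,0)\,[h_t]_f,\qquad h_t=V^+(\cdot,t)-V^-(\cdot,t).\tag{13}$$
For almost every $t$ this holds for all rational $f$, and hence for all $f$.

*Step 5: the range is not flat.* Fix such a $t$, and write $\xi=\partial_1G(te_1)$ and $\mu=\mu_{h_t}$. We have $\partial_1\Phi_f(t,0)=c-\langle f,\xi\rangle$ for a constant $c$. By (6), (7) and (13), the distribution $c\mu+\partial_\xi\mu$ is a finite measure. Thus the translate $\mu^\tau$ of $\mu$ by $\tau\xi$ satisfies $\|\mu^\tau-\mu\|=O(|\tau|)$ in total variation.

On the other hand, $\mu$ is concentrated on $G(U)$, where $U$ is the open set on which the rank in (10) is $r+1$. By the constant rank theorem, $G(U)$ is a countable union of submanifolds nowhere tangent to $\xi$. It therefore meets each line parallel to $\xi$ in a countable set. By Fubini's theorem, $|\mu|(G(U)+\tau\xi)=0$ for almost every $\tau$, and for these $\tau$ we have $\|\mu^\tau-\mu\|=2\|\mu\|$. Hence $\mu=0$.

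By (13), every $R(f,\cdot)$ is now constant on $I\times\{0\}$. But (11) and the coarea formula [15], applied to the first component of $T$, show that $T^{-1}(I\times\{0\})$ has positive measure. On this set (5) fails, a contradiction. ∎

*Proof of (d).* For affine $G$ this is the theorem of [1]. Indeed, (3) equals
$$2\big(\Phi_f(a)-\Phi_f(u)-\langle\nabla\Phi_f(u),a-u\rangle\big),$$
and $\nabla\Phi_f$ has posterior mean zero.

If $G$ is not affine, Lemma 2 provides a line to which Lemma 3 applies. Suppose a convex cost represents the MAP estimate for that prior. At the center $f$ of the ball in Lemma 3, both $a$ and $b$ minimize $R(f,\cdot)$, by continuity in $f$. So $R(f,\cdot)$ is constant on $[a,b]$. By convexity, $\Psi(u,\cdot)$ is affine on $[a,b]$ for almost every $u$, and then $R(f',\cdot)$ is affine there for all $f'$. No interior point of $[a,b]$ can be a unique minimizer, which contradicts the second part of Lemma 3. ∎

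The cost (9) is a weighted form of (3). For $G(u)=u$, the formal choice $w=1$, $\chi^2=e^{-J}$ gives $\frac12\Psi_{\rm Brg}$ plus a function of $u$ alone.

As an application, consider phase retrieval, $G_i(u)=\langle z_i,u\rangle^2$, with generic vectors $z_i$ and $n\ge3$. Here $r=\min(m,n)$ and $d=\min(m,n(n+1)/2)$. So part (a) applies for $m\le n$, part (c) for $m=n+1$, and part (b) for $m\ge n+2$.

### 3.2 New Bayes Cost Functions for Curved Ranges

From now on $J$ has the form (4), and $k:=m-n\ge1$. The density $\sigma_a$ lives on a ball in data space, but a cost can only place mass on the range of $G$. We move this mass onto the range in such a way that (8) can only increase and is unchanged at MAP estimates.

**Definition 3.** A point $y\in\mathbb R^m$ is *enclosed along* a $k$-dimensional subspace $E$ if there are finitely many points $u_j$ with
$$G(u_j)\in y+E,\qquad\operatorname{ran}G'(u_j)\oplus E=\mathbb R^m,$$
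such that $y$ is an interior point of $\operatorname{conv}\{G(u_j)\}$ relative to $y+E$.

**Proposition 1.** *Let $A\subset\mathbb R^n$ be closed and $Y\subset\mathbb R^m$ a closed ball. Assume that for each $a\in A$, the space $G'(a)L_a$ contains a $k$-dimensional subspace along which all points of $Y$ are enclosed. Then there is a regular cost satisfying (5) for every $f$ with $\mathcal M(f)\subset A$.*

*Proof.* We may assume $A\neq\emptyset$. Fix $(a_0,y_0)\in A\times Y$. Choose a $k$-dimensional $L\subset L_{a_0}$ that $G'(a_0)$ maps onto the given subspace, and put $E(a)=G'(a)L$ for $a$ near $a_0$.

The terms of (4) with a kink at $a_0$ are constant along $L$, and the others are smooth near $a_0$. Hence the equations
$$\langle q(a)-G(a),G'(a)v\rangle=\partial_vJ(a)\qquad(v\in L)$$
define a smooth function $q(a)\in E(a)$. If $a\in\mathcal M(f)$, the optimality condition gives $f-q(a)\perp E(a)$.

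Near $(a_0,y_0)$, the implicit function theorem provides smooth maps $u_j(a,y)$ with $y_j:=G(u_j)\in y+E(a)$. By the direct sum condition, they are submersions in $y$. There are also smooth weights $\lambda_j(a,y)>0$ with $\sum\lambda_j=1$ and $\sum\lambda_j(y_j-y)=0$. Indeed, these $k+1$ linear equations have full rank and a positive solution at $(a_0,y_0)$.

The quotient $\gamma(f-y)/\gamma(q-y)$ is a constant multiple of $e^{\langle f-q,y\rangle}$. Jensen's inequality therefore gives
$$\sum_jc_j\,\gamma(f-G(u_j))\ge\gamma(f-y),\qquad c_j:=\lambda_j\frac{\gamma(q-y)}{\gamma(q-y_j)},$$
for all $f$, with equality if $a\in\mathcal M(f)$.

For $a_0\notin A$, take a neighborhood disjoint from $A$, and use functions $u_j,c_j$ with $a$ frozen at some point of $A$. The inequality remains valid there.

Let $(\zeta_i)$ be a smooth, locally finite partition of unity on $\mathbb R^n\times Y$, with compact supports in these neighborhoods. Define $\psi(u,a)\,du$ as the sum over $i,j$ of the images of
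$$\zeta_i(a,y)\,c_{ij}(a,y)\,\sigma_a(y)\,dy\quad\text{under}\quad y\mapsto u_{ij}(a,y).$$
Integration along the fibers of a submersion preserves smoothness. Hence $\psi=\psi_1+J(a)\psi_2$, where $\psi_1,\psi_2\ge0$ are smooth and have compact support in $u$, locally uniformly in $a$. So $\Psi=e^{J(u)}\psi$ is a regular cost. By (8),
$$R(f,a)\ge\omega(f)\Phi_f(a)+c(f)\quad\text{for all }f,a,$$
with equality for $a\in A\cap\mathcal M(f)$. This implies (5) whenever $\mathcal M(f)\subset A$. ∎

### 3.3 A Sharp Bound on the Number of Measurements

Let $S$ be a face of dimension $s$ with $1\le s<m-n$, and let $v_1,\dots,v_s$ be a basis of its direction space $L$. Writing $\bar G$ for the first $n+s+1$ components of $G$, define an $s\times s$ matrix by
$$\Delta_{ij}(u,a)=\det\big[\bar G'(u),\ \bar G'(a)v_1,\dots,\bar G'(a)v_s,\ \bar G''(a)(v_i,v_j)\big].$$
We call $S$ *rigid* if $G'(a)$ is injective on $L$ for all $a\in S$ and
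$$\det\Delta(u,a)\ne0\quad\text{for almost every }(u,a)\in\mathbb R^n\times S.\tag{14}$$

**Proposition 2.** *Suppose every $f$ in a non-empty open set $B$ has a MAP estimate on a rigid face. Then no regular cost represents the MAP estimate on $B$.*

*Proof.* For a rigid face $S$, the set
$$Z=\{(a,f)\in S\times\mathbb R^m:\partial_v\Phi_f(a)=0\text{ for all }v\in L\}$$
is an $m$-dimensional manifold. Its fiber over $a$ is a translate of $(G'(a)L)^\perp$. By Sard's theorem, the critical values of the projection $(a,f)\mapsto f$ form a $\sigma$-compact null set, which is meager.

Cover the regular points by countably many compact sets, each inside an open set on which the projection is a diffeomorphism. The relation $a\in\mathcal M(f)$ is closed, and there are finitely many faces. Baire's theorem therefore gives a rigid face $S$ and a non-empty open set $Z'\subset Z$ that projects diffeomorphically into $B$ and on which $a\in\mathcal M(f)$.

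Suppose a regular cost represents the MAP estimate on $B$. By continuity, $a$ minimizes $R(f,\cdot)$ for all $(a,f)\in Z'$. Let $S'$ be the projection of $Z'$ to $S$, which is open. For almost every $a\in S'$, the derivatives (7) along $L$ vanish on an open part of the fiber over $a$.

We apply Lemma 1 with $r=n$, $\theta=a$ and $\Xi(a)x=\sum_ix_iG'(a)v_i$. Its submersion hypothesis holds wherever $\det\Delta\ne0$, since then $\sum_ix_i\Delta_{ij}\ne0$ for some $j$ whenever $x\ne0$. So the derivatives vanish for all $f$, and every $R(f,\cdot)$ is locally constant on $S'$.

Choose $(a,f)\in Z'$ for which (5) holds. All points of $S$ near $a$ are then MAP estimates for $f$. They give points of $Z'$ above the same $f$, which contradicts injectivity of the projection. ∎

We equip $C^\infty(\mathbb R^n,\mathbb R^m)$ with its Fréchet topology of locally uniform convergence of all derivatives. A set is *residual* if it contains a countable intersection of open dense sets.

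**Theorem 2.** *Let $m>n$, and fix the $w_i,\beta_i$ in (4). There is a residual set of $G\in C^\infty(\mathbb R^n,\mathbb R^m)$ for which the following holds for every prior of the form (4).*

**(i)** *For each closed set $A\subset\{a:m\le n+s(a)\}$, there is a regular cost satisfying (5) for every $f$ with $\mathcal M(f)\subset A$.*

**(ii)** *If every $f$ in a non-empty open set $B$ has a MAP estimate $a$ with $s(a)\ge1$ and $m>n+s(a)$, then no regular cost represents the MAP estimate on $B$.*

*In particular, for generic $G$, every smooth prior admits a regular cost satisfying (5) for all data if $m\le2n$. If $m>2n$, no smooth prior admits a regular representing cost on any open set of data.*

*Proof.* By Propositions 1 and 2, it suffices to show that each of the following three conditions is residual.

*First, $\dim G'(a)L_a\ge\min(s(a),k)$ for all $a$.* On a face of dimension $s\ge1$, the $m\times s$ matrices violating this condition form finitely many manifolds of codimension at least $m-k+1>s$. So $G(u)+Mu$ satisfies the condition for almost every matrix $M$. The condition is open on each compact subset of a face, and faces are $\sigma$-compact.

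*Second, each point of the closed unit ball is enclosed along each $k$-dimensional subspace.* The pairs $(y,E)$ form a compact set. By the implicit function theorem, enclosure persists under small changes of $(G,y,E)$. So the condition is open.

For density, choose for each $(y,E)$ a simplex in $y+E$ with $y$ in its interior. Through each vertex place an $n$-dimensional disc orthogonal to $E$. These discs also serve all nearby pairs, so finitely many discs serve all pairs. We can redefine $G$ outside any given compact set so that it parametrizes these discs on disjoint balls.

*Third, (14) holds on each face with $1\le s<k$.* The measure of the zero set of $\det\Delta$ in a fixed compact set is upper semicontinuous in $G$. So (14) defines a countable intersection of open sets.

For density, use coordinates with $v_i=e_i$ and consider
$$P(u)=\Big(u_1,\dots,u_n,\ u_1^2,\dots,u_s^2,\ \sum_{i\le s}u_i^3,\ 0,\dots,0\Big).\tag{15}$$
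For this map, column operations give
$$\Delta_{ij}=3\,\delta_{ij}\,(a_i-u_i)\prod_{l\le s}2(a_l-u_l),$$
so $P$ satisfies (14). For $G+\tau P$, the quantity $\det\Delta(u,a)$ is a polynomial in $\tau$ whose top coefficient is the corresponding quantity for $P$. By Fubini's theorem, $G+\tau P$ satisfies (14) for almost every $\tau$. ∎

The threshold is already visible for explicit polynomial maps. Let
$$G(u)=(u_1,\dots,u_n,\ u_1^2,\dots,u_n^2),$$
so that $m=2n$. Take $y=(x,z)$ with $z_i>x_i^2$ for all $i$. The condition $G(u)\in y+\operatorname{ran}G'(a)$ reads
$$u_i^2-z_i=2a_i(u_i-x_i),\qquad i=1,\dots,n.$$
Each equation has two simple roots, one on either side of $x_i$. So $y$ is enclosed along $\operatorname{ran}G'(a)$ for every $a$. By Proposition 1, the MAP estimate is a Bayes estimator for all data and every smooth prior, separable or not.

Now add the single measurement $\sum_iu_i^3$. This gives (15) with $s=n$, and by Proposition 2 no smooth prior admits a regular representing cost.

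## 4 Discussion and Conclusions

The theorem of Burger and Lucka makes two assertions: a representing cost exists, and it can be chosen convex. For nonlinear problems they separate. Existence extends to all flat forward maps and all priors considered here, including those with multimodal posteriors. For smooth priors it extends further, to generic maps with up to $2n$ measurements. Convexity for all log-concave priors characterizes affine maps among analytic maps whose range does not lie in a line.

Sparsity makes the Bayes property harder to obtain. For the $\ell_1$ prior and a generic forward map, non-zero MAP estimates need at least $m-n$ non-zero entries, in the sense of Theorem 2.

The new costs are non-negative and independent of the data. For fixed $a$ they are bounded in $u$, so the optimal Bayes cost is finite. They need not vanish at $a=u$, and we do not propose them as measures of reconstruction error. Genericity in Theorem 2 allows changes of $G$ far from the origin, so for a specific map one should check the hypotheses of Propositions 1 and 2.

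Some cases remain open. Theorem 1 does not decide whether plane curves, $(r,d)=(1,2)$, admit non-convex costs for all log-concave priors. Theorem 1(c) and Theorem 2(ii) exclude regular costs only, and Theorem 2 makes no statement about estimates with $s(a)=0$. We have also not treated non-Gaussian noise or infinite-dimensional unknowns.
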